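# Enumerative kernelization without reduction rules: a short proof of the bridgedepth dichotomy for Vertex Cover

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bougeret, Gomes, and Sau [arXiv, 2026] introduced polynomial-delay (PD) kernels and determined, under the usual complexity hypothesis, when Enum Vertex Cover has one of polynomial size parameterized by a modulator to a minor-closed class: exactly when the class has bounded bridgedepth. Their kernel reworks, rule by rule, the decision kernel of Bougeret, Jansen, and Sau [SIAM J. Discrete Math., 2022], and imports its size analysis. We give a short construction that uses neither kernel. It has no reduction rules and does not recurse. One round of marking cuts the graph outside the modulator into few pieces, each described by a constant number of bounded-width formulas. These formulas form a small circuit, which we encode as a graph. The degree of the kernel for bridgedepth $c$ also drops from $2^{\mathcal O(c^2)}$ to $2^{\mathcal O(c)}$.

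## 1 Introduction

An enumeration problem asks for all solutions of an instance. Since there may be exponentially many, algorithms are commonly judged by their *delay*, the longest wait before, between, or after their outputs. Kernelization studies how far an instance can be shrunk in polynomial time, as a function of a parameter. Enumerative kernelization joins the two subjects: the instance must be shrunk so that all its solutions can still be recovered with small delay.

For the decision version of Vertex Cover, structural parameters are well understood. Jansen and Bodlaender [14] found a polynomial kernel for modulators to forests, and Bougeret and Sau [5] found one for modulators to bounded treedepth. Cygan et al. [8] showed that treewidth two is already too general, unless $\mathsf{NP}\subseteq\mathsf{coNP}/\mathsf{poly}$. Bougeret, Jansen, and Sau [4] then proved that, among minor-closed classes, the dividing line is bounded *bridgedepth*. These kernels rely on *blocking sets*, the vertex sets whose removal lowers the independence number; see also Hols, Kratsch, and Pieterse [13]. Small minimal blocking sets were used to bound the number of components outside the modulator. Bounding the size of each component took a separate and much longer argument.

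For enumeration, kernelization models were proposed by Creignou et al. [6] and by Golovach et al. [11]. Bougeret, Gomes, and Sau [3] relaxed the latter model to *PD kernels*, in which some solutions of the compressed instance may be discarded, and extended the dichotomy of [4] to it.

**Theorem 1** ([3]). *Suppose that $\mathsf{NP}\not\subseteq\mathsf{coNP}/\mathsf{poly}$, and let $\mathcal F$ be a minor-closed class of graphs. Then Enum Vertex Cover, parameterized by the size of an $\mathcal F$-modulator given in the input, has a polynomial-size PD kernel if and only if the bridgedepth of the graphs in $\mathcal F$ is bounded.*

To our knowledge, the proof in [3] is the only one so far. Its kernel has eight reduction rules, involves four types of conflict structures in trees-of-bridges, maintains two invariants, and recurses on the bridgedepth. The bounds on the reduced instance are taken from [4].

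**Our contributions.** We give a direct proof of the positive part of Theorem 1, working with independent sets. Let $X$ be the modulator and $R$ the rest of the graph. There are three steps.

1. If deleting a set of vertices lowers the independence number by $j$, then $\mathcal O(j)$ of those vertices already do so (Section 3).
2. For each constant-size subset of $X$ that a solution could use, we mark a few neighbors that account for its whole effect on $\alpha(R)$. We then cut $R$ along a tree decomposition at the marked vertices. An exchange argument shows that a best extension of any usable subset of $X$ loses only a *constant* in each piece (Section 4.1).
3. By the first step, a constant loss is computed by formulas of constant width. This gives a small circuit (Section 4.2), and the standard encoding of a circuit as a graph is the kernel (Section 2).

The main new point is the second step, which replaces all the reduction rules and their size analysis. Besides textbook algorithms, the construction uses only the elementary properties of bridgedepth recalled in Section 1.1. The negative part of Theorem 1 is the decision lower bound of [4], which we quote exactly as [3] does.

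Several ingredients are borrowed. From [3] we take the separate treatment of instances with a solution inside $R$, and the idea of lifting one canonical solution per trace on $X$ by flashlight search [17]. Conflicts and chunks go back to [14]. The bound on minimal blocking sets is due to [4]; we include a short parity proof of it. The way we cut $R$ is the usual protrusion decomposition [2, 10]. The encoding of a circuit is the classical consistency graph [16, 9].

For bridgedepth $c$, our kernel has size $|X|^{2^{\mathcal O(c)}}$, against $|X|^{2^{\mathcal O(c^2)}}$ in [3, 4]. Under the hypothesis of Theorem 1, an exponential degree is necessary even for treedepth [15]. For small classes such as forests, the tailored kernels of [3, 14] remain much smaller than ours.

**Further research.** Our argument applies to every hereditary class of bounded treewidth with bounded minimal blocking sets (Remark 11). We do not know whether bounded treewidth can be weakened to polynomial-time solvability of Vertex Cover. It would also be interesting to try the marking step on $d$-Component Order Connectivity, for which Greilhuber and Sharma [12] conjecture a dichotomy in terms of blocking sets.

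**Organization.** Section 1.1 fixes the notation. Section 2 reduces our task to building a circuit, and Section 3 treats blocking sets. Section 4 builds the circuit and proves Theorem 1.

### 1.1 Standard preliminaries

Graphs are finite and simple. For $D\subseteq V(G)$, we write $\alpha(D)$ for the independence number of $G[D]$, and $N(D)$ for the set of vertices outside $D$ that have a neighbor in $D$. We set $N_R(D)=N(D)\cap R$. An *$\mathcal F$-modulator* of $G$ is a set $X$ with $G\setminus X\in\mathcal F$. The solution set of an instance $x$ is denoted by $\mathrm{Sol}(x)$, and its parameter by $\kappa(x)$.

**Definition 2** (PD kernel [3]). A *PD kernel* of size $f$ consists of two algorithms.

- The *compression algorithm* maps $x$, in polynomial time, to an instance $y$ of the same problem. It ensures that $|y|,\kappa(y)\le f(\kappa(x))$, and that $\mathrm{Sol}(y)$ is empty exactly when $\mathrm{Sol}(x)$ is.
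- The *lifting algorithm*, given $x$, $y$, and $Y\in\mathrm{Sol}(y)$, lists a possibly empty set $S_Y\subseteq\mathrm{Sol}(x)$ with polynomial delay. Every solution of $x$ lies in $S_Y$ for exactly one $Y$.

Enum Vertex Cover asks for all vertex covers of at most a given size. By taking complements of solutions, it is the same problem as the following one, with the same graph and modulator.

> **Enum Independent Set**
> **Instance:** A graph $G$, an $\mathcal F$-modulator $X$ of $G$, and an integer $t$.
> **Enumerate:** The independent sets of $G$ with at least $t$ vertices.

A *tree-of-bridges* of a graph $H$ is a subtree, possibly a single vertex, all of whose edges are bridges of $H$.

**Definition 3** (Bridgedepth [4]). The graph without vertices has bridgedepth $0$. The bridgedepth of a disconnected graph is the maximum over its components. If $H$ is connected, then $\mathrm{bd}(H)=1+\min_B \mathrm{bd}(H\setminus V(B))$, where $B$ ranges over the trees-of-bridges of $H$.

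By [4, Proposition 3.2], this agrees with the original definition, bridgedepth does not increase under taking minors, and treewidth is at most bridgedepth. Hence, for fixed $c$, a graph of bridgedepth at most $c$ has a tree decomposition of width at most $c$. Such a decomposition and a maximum independent set can be found in polynomial time [1, 7].

**Theorem 4** ([4], negative part of its Theorem 1.1). *Let $\mathcal F$ be minor-closed and of unbounded bridgedepth. Unless $\mathsf{NP}\subseteq\mathsf{coNP}/\mathsf{poly}$, Vertex Cover parameterized by the size of a given $\mathcal F$-modulator has no polynomial kernel.*

From now on, $\mathcal F$ is a nonempty minor-closed class of bridgedepth at most a constant $c$. We consider an instance $(G,X,t)$ of Enum Independent Set, and write $k=|X|$ and $R=V(G)\setminus X$. Thus $\alpha(D)$ is computable in polynomial time for every $D\subseteq R$.

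## 2 A framework for translating circuits into PD kernels

The *trace* of a solution is its intersection with $X$. A set $T\subseteq X$ is *good* if it is the trace of some solution. Let $I_T$ be the maximum independent set of $G[R\setminus N(T)]$ returned by some fixed deterministic polynomial-time algorithm. Then $T$ is good if and only if $T$ is independent and $|T|+|I_T|\ge t$.

Our Boolean circuits have fan-in at most two, and their inputs count as gates. A circuit with one input per element of a set accepts or rejects each subset of that set. We look for a set $Z\subseteq R$ and a circuit $\Phi$ with inputs $X\cup Z$ that satisfy the following.

**Condition 1.**

1. If $\Phi$ accepts some set, then $(G,X,t)$ has a solution.
2. For every good $T\subseteq X$, the circuit $\Phi$ accepts $U_T:=T\cup(I_T\cap Z)$.

**Theorem 5.** *Suppose that a polynomial-time algorithm computes, for every instance, a pair $(Z,\Phi)$ that satisfies Condition 1 and has at most $f(k)$ gates. Then Enum Independent Set has a PD kernel with at most $4f(k)$ vertices.*

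*Proof.* **Compression.** Let $\Phi$ have $g$ gates. A *state* of a gate $\gamma$ assigns truth values to $\gamma$ and to the gates feeding into it. It must respect the operation of $\gamma$, and make $\gamma$ true if $\gamma$ is the output gate. Each gate has at most four states.

Let $H$ have one vertex for each state of each gate, with two states adjacent when they disagree on the value of some gate. The states of one gate form a clique. So an independent set of size at least $g$ is a consistent choice of exactly one state per gate, that is, an accepting computation of $\Phi$. These independent sets are therefore in bijection with the sets accepted by $\Phi$.

We output $(H,V(H),g)$. This is a valid instance because $\mathcal F$ contains the graph without vertices. By Condition 1, it has a solution if and only if $(G,X,t)$ does.

**Lifting.** Given a solution of the output instance, recompute $(Z,\Phi)$, read off the corresponding accepted set $U$, and let $T=U\cap X$. If $T$ is good and $U=U_T$, list all solutions of $(G,X,t)$ with trace $T$. Otherwise, list nothing. By the bijection and the second item of Condition 1, each good trace is handled by exactly one solution of the output instance. Hence every solution of $(G,X,t)$ is listed exactly once.

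To list the solutions with trace $T$, start from $T$ and branch on the vertices of $R$ one at a time. Suppose that $M\supseteq T$ has been chosen and $Q\subseteq R$ is undecided. The branch contains a solution if and only if $M$ is independent and $|M|+\alpha(Q\setminus N(M))\ge t$. We enter only branches that pass this polynomial-time test. The search tree has depth $|R|$ and its leaves are distinct solutions, so the delay is polynomial. ∎

## 3 Blocking sets and conflicts

A set $Y\subseteq V(H)$ is *blocking* in $H$ if it meets every maximum independent set of $H$.

**Lemma 6** ([4]). *If $\mathrm{bd}(H)\le c$, then every inclusion-minimal blocking set $Y$ of $H$ has at most $2^c$ vertices.*

*Proof.* By minimality, for each $y\in Y$ there is a maximum independent set $J_y$ with $J_y\cap Y=\{y\}$. Take distinct $y,z\in Y$, and let $K$ be the vertex set of the component of $H[J_y\triangle J_z]$ that contains $y$. The sets $J_y\triangle K$ and $J_z\triangle K$ are independent and have total size $|J_y|+|J_z|$, so both are maximum. Thus $J_y\triangle K$ meets $Y$. It can do so only in $z$, which gives $z\in K$. We may therefore fix a $y$–$z$ path $P_{yz}$ in $H[J_y\triangle J_z]$. Its vertices alternate between $J_y\setminus J_z$ and $J_z\setminus J_y$.

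We prove the following by induction on $d$: if $Y'\subseteq Y$ and all paths $P_{yz}$ with $y,z\in Y'$ lie in a subgraph $H'$ with $\mathrm{bd}(H')\le d$, then $|Y'|\le 2^d$. The lemma is the case $Y'=Y$ and $H'=H$.

We may assume that $|Y'|\ge2$, which forces $d\ge1$. All the paths lie in one component of $H'$, so we may also assume that $H'$ is connected. Choose a tree-of-bridges $B$ of $H'$ with $\mathrm{bd}(H'\setminus V(B))\le d-1$, and a proper coloring $\chi\colon V(B)\to\{0,1\}$. For $y\in Y'$, let $r_y$ be the unique vertex of $B$ in the component of $H'\setminus E(B)$ that contains $y$. Give $y$ the color
$$\chi(r_y)+[\,r_y\in J_y\,] \pmod 2,$$
where $[\cdot]$ is $1$ if the statement holds and $0$ otherwise.

Suppose that $P_{yz}$ meets $B$. Since the edges of $B$ are bridges, the path enters $B$ at $r_y$ and follows $B$ up to $r_z$. Both $\chi$ and membership in $J_y$ change at every step along the way. So the color of $y$ is $\chi(r_z)+[\,r_z\in J_y\,]$ modulo $2$. As $r_z$ lies in exactly one of $J_y$ and $J_z$, this is not the color of $z$.

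Hence the paths within each color class lie in $H'\setminus V(B)$. By induction, each of the two classes has at most $2^{d-1}$ vertices. ∎

For $D\subseteq R$ and $U\subseteq V(G)\setminus D$, the number of *conflicts* of $U$ on $D$ is
$$\mathrm{conf}_D(U)=\alpha(D)-\alpha(D\setminus N(U)).$$
It is nondecreasing in $U$.

**Lemma 7.** *Let $D\subseteq R$ and let $j\ge0$ be an integer.*

1. *If $Y\subseteq R$ and $\alpha(D\setminus Y)\le\alpha(D)-j$, then some $Y'\subseteq Y$ with $|Y'|\le j2^c$ satisfies $\alpha(D\setminus Y')\le\alpha(D)-j$.*
2. *If $\mathrm{conf}_D(U)\ge j$, then some $C\subseteq U$ with $|C|\le j2^c$ satisfies $\mathrm{conf}_D(C)\ge j$.*

*Proof.* For the first item, start with $Y'=\emptyset$. As long as $\alpha(D\setminus Y')>\alpha(D)-j$, the set $Y\cap(D\setminus Y')$ is blocking in $G[D\setminus Y']$, and we add a minimal blocking subset of it to $Y'$. Each round lowers $\alpha(D\setminus Y')$, so there are at most $j$ rounds. By Lemma 6, each adds at most $2^c$ vertices.

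For the second item, apply the first to $Y=N(U)\cap D$, and put into $C$ one neighbor in $U$ of each vertex of $Y'$. ∎

## 4 Vertex-deletion distance to $c$-bridgedepth: proving Theorem 1

Fix the constants
$$\beta=2(c+1)\qquad\text{and}\qquad q=(2\beta+1)2^c .$$

### 4.1 Bounding the conflicts on each piece

We begin with the standard protrusion decomposition [2, 10], whose proof we recall.

**Lemma 8.** *Given $W\subseteq R$, one can find in polynomial time a set $Z$ with $W\subseteq Z\subseteq R$ and a partition $\mathcal D$ of $R\setminus Z$ such that $|Z|\le\beta|W|$ and $|\mathcal D|\le4|W|+1$, and every $D\in\mathcal D$ satisfies $N_R(D)\subseteq Z$ and $|N_R(D)|\le\beta$.*

*Proof.* Take a rooted tree decomposition of $G[R]$ of width at most $c$, with at most two children per node. For each vertex of $W$, select a node whose bag contains it. Then also select the lowest common ancestors of all pairs of these nodes. The selected set is closed under lowest common ancestors and has at most $2|W|$ nodes. Let $Z$ be the union of their bags.

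Deleting the selected nodes leaves at most $4|W|+1$ subtrees. Each is adjacent to at most one selected node above it. It is also adjacent to at most one below it, since otherwise it would contain the lowest common ancestor of two selected nodes. For each subtree, let $D$ consist of the vertices outside $Z$ that occur in its bags. The nonempty sets $D$ partition $R\setminus Z$, and $N_R(D)$ lies in the bags of the at most two adjacent selected nodes. ∎

We call the members of $\mathcal D$ *pieces*. There are no edges between distinct pieces. The next lemma is the heart of the proof.

**Lemma 9.** *If $\alpha(R)<t$, then one can find in polynomial time $Z$ and $\mathcal D$ as in Lemma 8, with $|Z|,|\mathcal D|=\mathcal O((k+1)^{q+1})$, such that $\mathrm{conf}_D(U_T)\le2\beta$ for every good $T\subseteq X$ and every piece $D$.*

*Proof.* Call $C\subseteq X$ a *chunk* if $|C|\le q$ and $\mathrm{conf}_R(C)\le k$. For each chunk $C$, compute an inclusion-minimal set $W_C\subseteq N_R(C)$ with
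$$\alpha(R\setminus W_C)=\alpha(R\setminus N(C)).$$
This is done by discarding vertices of $N_R(C)$ one at a time while the equality holds. By minimality and Lemma 7(1), we have $|W_C|\le k2^c$. There are at most $(k+1)^q$ chunks. Obtain $Z$ and $\mathcal D$ by applying Lemma 8 to $W=\bigcup_C W_C$; they have the required sizes.

Fix a piece $D$. For every $Y\subseteq V(G)$ and every maximum independent set $I$ of $G[R\setminus Y]$, we have
$$\alpha(D\setminus Y)\le|I\cap D|+\beta. \tag{$*$}$$
Indeed, replace $I\cap(D\cup N_R(D))$ by a maximum independent set of $G[D\setminus Y]$. The result is an independent subset of $R\setminus Y$, so it is no larger than $I$.

*Every chunk $C$ has $\mathrm{conf}_D(C)\le\beta$.* Let $I$ be a maximum independent set of $G[R\setminus N(C)]$. By the choice of $W_C$, it is also a maximum independent set of $G[R\setminus W_C]$. Since $D$ avoids $W_C$, inequality $(*)$ with $Y=W_C$ gives
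$$\alpha(D)\le|I\cap D|+\beta\le\alpha(D\setminus N(C))+\beta .$$

*Every good $T$ has $\mathrm{conf}_D(T)\le\beta$.* We have $\mathrm{conf}_R(T)=\alpha(R)-|I_T|<t-|I_T|\le k$. So every subset of $T$ with at most $q$ vertices is a chunk, and has at most $\beta$ conflicts on $D$. Lemma 7(2) with $j=\beta+1$ now gives the claim.

Finally, let $T$ be good. The set $I_T\cap D$ avoids $N(U_T)$, because $T\cup I_T$ is independent. Using $(*)$ with $Y=N(T)$, we get
$$\alpha(D\setminus N(U_T))\ \ge\ |I_T\cap D|\ \ge\ \alpha(D\setminus N(T))-\beta\ \ge\ \alpha(D)-2\beta . \qquad ∎$$

### 4.2 Verifying Condition 1

**Lemma 10.** *One can compute in polynomial time a pair $(Z,\Phi)$ that satisfies Condition 1 and has $(k+2)^{\mathcal O(q^2)}$ gates.*

*Proof.* If $\alpha(R)\ge t$, then the instance has a solution. We take $Z=\emptyset$ and a circuit that accepts every subset of $X$.

Otherwise, take $Z$ and $\mathcal D$ from Lemma 9. Let $\Phi$ accept $U\subseteq X\cup Z$ exactly when

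- (a) $U$ is independent;
- (b) $\mathrm{conf}_D(U)\le2\beta$ for every piece $D$; and
- (c) $|U|+\sum_{D\in\mathcal D}\big(\alpha(D)-\mathrm{conf}_D(U)\big)\ge t$.

The pieces partition $V(G)\setminus(X\cup Z)$ and are pairwise nonadjacent. So, for independent $U$, the left side of (c) is the largest size of an independent set of $G$ that meets $X\cup Z$ exactly in $U$. This gives the first item of Condition 1. If $T$ is good, then the solution $T\cup I_T$ shows that $U_T$ satisfies (a) and (c), and Lemma 9 gives (b). This is the second item.

It remains to realize $\Phi$ with few gates. Test (a) needs one clause per edge of $G[X\cup Z]$. For each piece $D$ and each $j\in\{1,\dots,2\beta+1\}$, Lemma 7(2) and monotonicity give
$$\mathrm{conf}_D(U)\ge j\iff\bigvee_{\substack{C\subseteq X\cup Z,\ |C|\le q\\ \mathrm{conf}_D(C)\ge j}}\ \bigwedge_{v\in C}\ (v\in U).$$
Each of these formulas has at most $(|X\cup Z|+1)^q$ terms and can be written down in polynomial time. Test (b) says that all formulas with $j=2\beta+1$ are false.

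When (b) holds, $\sum_D\mathrm{conf}_D(U)$ is the number of true formulas. Test (c) then compares $|U|$ minus this number with the precomputed integer $t-\sum_D\alpha(D)$. This takes a number of gates polynomial in $|X\cup Z|+|\mathcal D|$. The bounds of Lemma 9 give the stated total. ∎

*Proof of Theorem 1.* Suppose that $\mathcal F$ has bridgedepth at most $c$. By Lemma 10 and Theorem 5, Enum Independent Set has a PD kernel of size $(k+2)^{\mathcal O(q^2)}=(k+2)^{2^{\mathcal O(c)}}$. Complementing the solutions of both the input and the output turns it into a PD kernel for Enum Vertex Cover.

Conversely, the compression algorithm of a polynomial-size PD kernel is a polynomial kernel for the decision problem. By Theorem 4, none exists when $\mathcal F$ has unbounded bridgedepth. ∎

**Remark 11.** The construction used bridgedepth only through Lemma 6 and the bound on treewidth, both applied to induced subgraphs of $G[R]$. It therefore gives a polynomial-size PD kernel for every hereditary class $\mathcal F$ in which the treewidth and the size of minimal blocking sets are bounded. It suffices to let $c$ bound the treewidth and to replace $2^c$ by the bound on minimal blocking sets.
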